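\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\medskip}

\begin{document}

\title{Optimal deformations of Benenti systems into St\"ackel separable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
St\"ackel systems with $n$ quadratic in momenta first integrals are treated as deformations of Benenti systems. It is shown that locally $n-2$ deformation parameters always suffice, and the least possible number is determined for every analytic separation curve. For a monomial curve it equals $n$ minus the largest number of exponents lying in one $n$-term arithmetic progression. This number is lowered neither by a nonlinear dependence on the parameters, nor by a canonical transformation of a neighbourhood of a Liouville torus. Then, the monomial classes are classified up to canonical equivalence, and the least number of chains in their quasi-bi-Hamiltonian representation is found.
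\end{abstract}

\section{Introduction}

Orthogonal separation of the Hamilton--Jacobi equation was described by St\"ackel \cite{St} and expressed through Killing tensors by Eisenhart \cite{Ei}. Later Benenti \cite{Be} singled out the systems whose Killing tensors are all generated by one special conformal Killing tensor. Their metrics are those met by Levi-Civita \cite{LC} in the problem of geodesic equivalence, see \cite{BoM}. Their bi-Hamiltonian structure was found by Ibort, Magri and Marmo \cite{IMM}.

In 2003 B\l aszak \cite{B03,B05} obtained from the Benenti class every system with a separation curve
\begin{equation}
\widetilde H_1\xi^{m_1}+\dots+\widetilde H_n\xi^{m_n}=\tfrac12 f(\xi)\mu^2+\gamma(\xi),\qquad m_1>\dots>m_n=0. \label{mono}
\end{equation}
His deformation is a ratio of determinants and takes one step for each of the $m_1-n+1$ missing powers of $\xi$. B\l aszak and Sergyeyev \cite{BS} recognized each step as a coupling constant metamorphosis, or St\"ackel transform \cite{Hi,BKM86}, and then introduced its multiparameter, nonlinear version \cite{SB}. Tsiganov \cite{Ts} had observed that the St\"ackel matrix can be changed line by line in this way. Finally, B\l aszak and Marciniak \cite{BM} connected any two geodesic systems (\ref{mono}) by a single transform with $n$ parameters.

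Recently the construction of St\"ackel was extended to non-diagonal Killing tensors \cite{BKM26}. For the deformations, however, the results above give only upper bounds. To our knowledge it has not been determined how many parameters are really needed. Nor has it been proved that the deformed systems are not Benenti systems written in other canonical variables. Some of them are, as a change of the separated variable may remove all the gaps. Such equivalences appear in \cite{BDSS}, where the Benenti class is distinguished by a quantum property.

In this paper we answer both questions. We construct a deformation with at most $n-2$ parameters for an arbitrary St\"ackel system, and we find the exact minimum for every analytic separation curve. For the curve (\ref{mono}), with $M=\{m_1,\dots,m_n\}$, the minimum is
\begin{equation}
k(M)=n-\max_{b\in\mathbb Z,\ d\ge1}\big|M\cap\{b,b+d,\dots,b+(n-1)d\}\big|. \label{kM}
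\end{equation}
The construction applies the linear transform of \cite{SB} to a suitably chosen Benenti system. The main new point is the lower bound, which holds for all $f$ and $\gamma$ and survives canonical transformations. It comes from the constant coefficient equations satisfied by the action variables. Equations of this kind are familiar for Euler type integrals \cite{GKZ}, and we prove that, with one exception, an action satisfies only the obvious ones. Action variables were used to obstruct bi-Hamiltonian structures of a different kind by Brouzet and Fernandes, see \cite{Fe,BB}.

\section{St\"ackel systems and their deformations}

Let $n\ge2$ and $Q=Q_1\times\dots\times Q_n$, where $Q_i$ is an interval or a circle with coordinate $x^i$ and conjugate momentum $\mu_i$. A \emph{St\"ackel system} $\widetilde H=(\widetilde H_1,\dots,\widetilde H_n)$ on $T^*Q$ is defined by the separation conditions
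\begin{equation}
\sum_{r=1}^n\phi_i^r(x^i)\widetilde H_r=\psi_i:=\tfrac12 f_i(x^i)\mu_i^2+\gamma_i(x^i),\qquad i=1,\dots,n, \label{sep}
\end{equation}
with smooth coefficients, $f_i\ne0$ and $\det(\phi_i^r)\neq0$.

Let $\phi^1,\dots,\phi^n$ be linearly independent real analytic functions of $\xi$ on an interval, and let $\Phi$ be their span. The system is \emph{of class $\Phi$} if
\[
\phi_i^r=\phi^r(\lambda^i(x^i)),
\]
where $\lambda^i$ is smooth and is not constant on any interval. The choice $\lambda^i=x^i$, $f_i=f$, $\gamma_i=\gamma$ gives $n$ copies of one separation curve. Other functions $\lambda^i$ let us pass through simple zeros of $f$. The curve (\ref{mono}) belongs to the \emph{monomial class} $\Phi_M=\operatorname{span}\{\xi^m:m\in M\}$, where $M$ is a set of $n$ nonnegative integers.

Now let $G$ be a contravariant metric of any signature on an $n$-manifold. Let $L$ be a special conformal Killing tensor of $G$, with real simple spectrum on an open dense set. Put
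\begin{equation}
\Delta(\eta)=\det(\eta\mathbf 1-L)=\eta^n+\rho_1\eta^{n-1}+\dots+\rho_n,\qquad K_1=\mathbf 1,\quad K_{r+1}=LK_r+\rho_r\mathbf 1, \label{K}
\end{equation}
so that $K_{n+1}=0$. A \emph{Benenti system} consists of $n$ functions $H_r=\frac12p^TK_rGp+V_r(q)$ in involution. Near a point with simple spectrum there are coordinates in which \cite{LC,Be,BoM}
\begin{equation}
L=\operatorname{diag}(v_1(x^1),\dots,v_n(x^n)),\qquad \sum_{r=1}^n v_i^{\,n-r}H_r=\tfrac12 \hat f_i(x^i)\mu_i^2+\hat\gamma_i(x^i). \label{ben}
\end{equation}
Conversely, (\ref{ben}) with pairwise distinct $v_i$ and $\hat f_i\neq0$ defines a Benenti system. Constant eigenvalues are allowed.

Let $Z$ be either a point at which the $d\widetilde H_r$ are independent, or a Liouville torus, i.e.\ a compact connected component of a level set on which they are independent. We call $\widetilde H$ a \emph{$k$-parameter deformation of $H$ along $Z$} if the following holds after invertible affine changes of both $n$-tuples. All $H_r$, $\widetilde H_r$ vanish on $Z$, and there are smooth functions $h_r(z,\alpha)$, defined for $z$ near $Z$ and small $\alpha\in\mathbb R^k$, such that
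\begin{equation}
\begin{gathered}
h_r(z,0)=H_r(z),\qquad \det(\partial h_j/\partial\alpha_l)_{j,l\le k}\neq0,\\
h_r(z,\widetilde H_1,\dots,\widetilde H_k)=\begin{cases}0,& r\le k,\\ \widetilde H_r,& r>k.\end{cases}
\end{gathered}\label{def}
\end{equation}
This is the generalized St\"ackel transform of \cite{SB}, with both sets of coupling constants fixed at the values that belong to $Z$. No linearity in $\alpha$ is assumed.

Consider the submanifold $\widetilde H_1=\dots=\widetilde H_k=0$. On it, (\ref{def}) gives $H=\widetilde H$, and differentiation of (\ref{def}) gives $dH=A\,d\widetilde H$ with an invertible matrix $A$. Let us return to the original Hamiltonians and put $s=n-k$. Then there are injective affine maps $a(t)$, $\tilde a(t)$ from $\mathbb R^s$ to $\mathbb R^n$, with $\tilde a(0)=\widetilde H(Z)$, such that near $Z$
\begin{equation}
\widetilde H=\tilde a(t)\quad\Longrightarrow\quad H=a(t)\ \text{ and }\ dH=A\,d\widetilde H,\quad\det A\ne0. \label{slice}
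\end{equation}
Only (\ref{slice}) will be used for the lower bound. Intersecting affine subspaces, we see that (\ref{slice}) also holds for a sequence of deformations along $Z$ with $k$ parameters in total.

Notice that the changes of Hamiltonians have to be restricted. If arbitrary functions of them were admitted, the Liouville--Arnold theorem would make all systems equivalent near a torus. Thus our results concern the commuting families, up to affine changes, and not the single flow of $\widetilde H_1$.

\section{Deformations in natural coordinates}

Suppose that on an open subset of $Q$, after a constant linear change of the $\widetilde H_r$,
\begin{equation}
\phi_i^r=u_iP_r(v_i),\qquad r=k+1,\dots,n. \label{fact}
\end{equation}
Here $u_i(x^i)\neq0$, the $v_i(x^i)$ are pairwise distinct, and $P_1,\dots,P_n$ is a basis of the polynomials of degree less than $n$. Define functions $H_r$ and $V_r^j$, $j=1,\dots,k$, by
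\begin{equation}
\sum_{r=1}^nP_r(v_i)H_r=\psi_i/u_i,\qquad \sum_{r=1}^nP_r(v_i)V_r^j=\phi_i^j/u_i. \label{seed}
\end{equation}
Up to a constant linear change, $H$ is a Benenti system with $L=\operatorname{diag}(v_i)$, and the $V^j$ are its separable potentials.

\begin{theorem}\label{T1}
The determinant $D=\det(V_l^j)_{j,l\le k}$ does not vanish, and for $r>k$
\begin{equation}
\widetilde H_r=\frac1D\begin{vmatrix}H_r&V_r^1&\cdots&V_r^k\\ H_1&V_1^1&\cdots&V_1^k\\ \vdots&\vdots&&\vdots\\ H_k&V_k^1&\cdots&V_k^k\end{vmatrix}. \label{det}
\end{equation}
For $r\le k$ the first row is to be replaced by $(0,-\delta_{r1},\dots,-\delta_{rk})$. Along every $Z$ over the given open set, $\widetilde H$ is a $k$-parameter deformation of a Benenti system with the same $G$ and $L$ as $H$.
\end{theorem}

\begin{proof}
Let $\epsilon_r=0$ for $r\le k$ and $\epsilon_r=1$ for $r>k$. Divide (\ref{sep}) by $u_i$ and insert (\ref{fact}) and (\ref{seed}). As the matrix $P_r(v_i)$ is invertible,
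\[
H_r=\epsilon_r\widetilde H_r+\sum_{j=1}^kV_r^j\widetilde H_j.
\]
The matrix of this system is block triangular and equals $(P_r(v_i))^{-1}(\phi_i^r/u_i)$. Hence $D\neq0$, and Cramer's rule gives (\ref{det}). Let $c=\widetilde H(Z)$. The functions
\[
h_r=H_r-\epsilon_rc_r-\sum_{j=1}^k(c_j+\alpha_j)V_r^j
\]
satisfy (\ref{def}) with $\widetilde H-c$ in place of $\widetilde H$. They differ from $H_r$ only by separable potentials and constants.
\end{proof}

Formula (\ref{det}) can be used in any coordinates. Indeed, $\sum_rK_r\eta^{n-r}=\Delta(\eta)(\eta\mathbf 1-L)^{-1}$, so for $P_r=\eta^{n-r}$ the Lagrange interpolation formula reads
\[
V_r^j=\operatorname{Tr}\big(K_r\,\chi^j\,\Delta'(L)^{-1}\big),\qquad \chi^j=\operatorname{diag}(\phi_i^j/u_i).
\]
In a monomial class with $u_i=(\lambda^i)^b$ and $v_i=(\lambda^i)^d$, the tensor $\chi^j$ is a branch of $L^{(m_j-b)/d}$.

It remains to choose $u_i$ and $v_i$ as well as possible. For a class $\Phi$ we put
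\begin{equation}
\sigma(\Phi)=\max_{u,v}\ \dim\big(\Phi\cap\operatorname{span}\{u,uv,\dots,uv^{n-1}\}\big), \label{sigma}
\end{equation}
where $u\not\equiv0$ and $v\not\equiv\mathrm{const}$ are quotients of real analytic functions of $\xi$. Taking $u=\phi^1$ and $v=\phi^2/\phi^1$, we get $\sigma(\Phi)\geq2$.

\begin{corollary}\label{C1}
(i) Over a neighbourhood of any point of $Q$, every St\"ackel system is an $(n-2)$-parameter deformation of a Benenti system.

(ii) Over an open dense set $Q_0\subset Q$, every system of class $\Phi$ is a deformation of a Benenti system with $n-\sigma(\Phi)$ parameters.
\end{corollary}

\begin{proof}
(i) By a constant linear change we make the last two columns of $(\phi_i^r)$, at the given point, equal to $(1,2,\dots,n)^T$ and $(1,\dots,1)^T$. Then (\ref{fact}) holds nearby with $k=n-2$, $u_i=\phi_i^n$, $v_i=\phi_i^{n-1}/\phi_i^n$ and $P_r=\eta^{n-r}$.

(ii) Take $u,v$ realizing (\ref{sigma}), and put $u_i=u(\lambda^i)$, $v_i=v(\lambda^i)$. Let $Q_0$ be the set where these are finite, $u_i\ne0$ and the $v_i$ are distinct. It is open and dense, because neither $\lambda^i$ nor $v$ is constant on an interval.
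\end{proof}

Our main result states that nothing better is possible.

\begin{theorem}\label{T2}
Let $\widetilde H$ be of class $\Phi$, and let it be a $k$-parameter deformation of $H$ along $Z$. Assume that either

(a) $Z$ is a point and $H$ is any Benenti system on an open subset of $Q$, or

(b) $Z$ is a Liouville torus and $H=H'\circ\Psi$, where $H'$ is any Benenti system on any $n$-manifold $Q'$, and $\Psi$ is any symplectic map of a neighbourhood of $Z$ into $T^*Q'$.

\noindent Then $k\ge n-\sigma(\Phi)$. Consequently, for every $Z$ over $Q_0$ the least number of parameters is exactly $n-\sigma(\Phi)$.
\end{theorem}

In neither case are the two systems assumed to separate in the same coordinates.

\section{The lower bound}

We first find differential equations forced by the Benenti structure. Then we show that they impose algebraic relations on the functions from $\Phi$.

Let $\omega=\sum d\mu_i\wedge dx^i$. We say that an integrable system $H$ has a \emph{quasi-bi-Hamiltonian representation with $\kappa$ chains} if there are a closed two-form $\omega_1=\omega(N\,\cdot\,,\,\cdot\,)$ and a set $S\subset\{1,\dots,n\}$, with $1\in S$ and $|S|=\kappa$, such that
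\begin{equation}
N^*dH_r\equiv dH_{r+1}\pmod{dH_j,\ j\in S},\qquad r=1,\dots,n,\quad H_{n+1}=0. \label{chain}
\end{equation}
The elements of $S$ are the beginnings of the chains. The next lemma is known \cite{IMM,FP,B09}, and we include its short proof.

\begin{lemma}\label{L1}
Let $H$ satisfy conditions of the form (\ref{sep}), with $\phi_i^{r-1}=v_i(x^i)\phi_i^r$ for $r\notin S$. Then (\ref{chain}) holds for $\omega_1=\sum v_i\,d\mu_i\wedge dx^i$. Every Benenti system satisfies (\ref{chain}) with $S=\{1\}$ wherever $dH_1\ne0$.
\end{lemma}

\begin{proof}
By (\ref{sep}), the form $\sum_r\phi_i^r\,dH_r$ is a combination of $dx^i$ and $d\mu_i$. So $N^*$ multiplies it by $v_i$. Modulo $dH_j$, $j\in S$, we get
\[
\sum_r\phi_i^rN^*dH_r\equiv\sum_{r\notin S}\phi_i^{r-1}dH_r\equiv\sum_r\phi_i^r\,dH_{r+1},
\]
and it remains to invert $(\phi_i^r)$. For a Benenti system take the globally defined form $\omega_1=d(p^TL\,dq)$. By (\ref{ben}), the identity $dH_1\wedge(N^*dH_r-dH_{r+1})=0$ holds on a dense set, hence everywhere.
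\end{proof}

Below, $\partial_j=\partial/\partial a_j$, where $a_j$ is the value of $H_j$.

\begin{lemma}\label{L2}
Let (\ref{chain}) hold near a Liouville torus. Let $c_a$ be a smooth family of loops on the nearby tori $H=a$, let $d\theta=\omega$, and put $I(a)=\oint_{c_a}\theta$. Then
\begin{equation}
\partial_i\partial_{j-1}I=\partial_j\partial_{i-1}I,\qquad i,j\notin S. \label{hankel}
\end{equation}
\end{lemma}

\begin{proof}
Define $X_r$ by $\omega(\,\cdot\,,X_r)=dH_r$, so that $\omega_1(\,\cdot\,,X_r)=N^*dH_r$. By (\ref{chain}) and involutivity, $\omega_1$ vanishes on the tori. Hence $\omega_1=d\theta_1$ in a tubular neighbourhood, and we put $J(a)=\oint_{c_a}\theta_1$.

Write the velocity of the loop as $\dot c_a=\sum_r\tau_rX_r$. The variation $Y_j=\partial_jc_a$ satisfies $dH_r(Y_j)=\delta_{rj}$. For $j\notin S$, (\ref{chain}) gives $(N^*dH_r)(Y_j)=\delta_{r+1,j}$. Integrating over the parameter of the loop, we obtain
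\[
\partial_jI=\int\omega(Y_j,\dot c_a)=\int\tau_j,\qquad \partial_jJ=\int\omega_1(Y_j,\dot c_a)=\int\tau_{j-1}\quad(j\notin S).
\]
Thus $\partial_{j-1}I=\partial_jJ$ for $j\notin S$, and both sides of (\ref{hankel}) equal $\partial_i\partial_jJ$.
\end{proof}

\begin{lemma}\label{L3}
Let $H$ be a Benenti system. Near a point where $\partial H/\partial p$ is invertible, let $p(q,a)$ solve $H(q,p)=a$. Then the components of $p$ satisfy (\ref{hankel}) with $S=\{1\}$.
\end{lemma}

\begin{proof}
The vectors $\partial H_r/\partial p=K_rGp$ form a basis, and $(\partial_jp)^TK_rGp=\delta_{rj}$. By (\ref{K}), $(\partial_jp)^TLK_rGp=\delta_{r+1,j}$ for $j\ge2$. Hence $\partial_{j-1}p=L^T\partial_jp$. As $L$ does not depend on $a$, the expression $\partial_i\partial_{j-1}p=L^T\partial_i\partial_jp$ is symmetric in $i,j\geq2$.
\end{proof}

Let a function $w(a)$ satisfy (\ref{hankel}) with $S=\{1\}$. Then $\partial_{r_1}\cdots\partial_{r_m}w$ depends only on $m$ and on $r_1+\dots+r_m$. With an injective affine map $a(t)$, $t\in\mathbb R^s$, we associate the linearly independent polynomials
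\[
\pi_j(\eta)=\sum_{r=1}^n\frac{\partial a_r}{\partial t_j}\,\eta^{n-r},\qquad j=1,\dots,s.
\]
Let $F$ be a \emph{form}, i.e.\ a real homogeneous polynomial in $s$ variables, of degree $m$. Then $F(\partial_t)w(a(t))$ is obtained from $F(\pi_1,\dots,\pi_s)$ by substituting $\partial_{r_1}\cdots\partial_{r_m}w$ for $\eta^{mn-r_1-\dots-r_m}$. Therefore
\begin{equation}
F(\pi)\equiv0\quad\Longrightarrow\quad F(\partial_t)\,w(a(t))\equiv0. \label{ann}
\end{equation}

We turn to the system $\widetilde H$ of class $\Phi$. An injective affine map $\tilde a(t)$ gives linearly independent functions
\[
\varphi_j(\xi)=\sum_{r=1}^n\frac{\partial\tilde a_r}{\partial t_j}\,\phi^r(\xi),\qquad j=1,\dots,s,
\]
which span a subspace $U\subset\Phi$. Let $C_U$ be the Zariski closure of the arc $[\varphi_1:\dots:\varphi_s]$ in the complex projective space $\mathbb P^{s-1}$. It lies in no hyperplane. It is irreducible, since analytic functions on an interval form an integral domain.

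The level set $\widetilde H=\tilde a(t)$ is a product of $n$ plane curves. Fixing one of them and dropping its index $i$, we write it as
\begin{equation}
\mu^2=y(x,t)=y_0(x)+g(x)\sum_{j=1}^st_j\varphi_j(\lambda(x)),\qquad g=2/f. \label{y}
\end{equation}
For a form $R$ of degree $d\geq1$, and where $y>0$,
\begin{equation}
R(\partial_t)\,y^{1/2}=c_d\,g^d\,R(\varphi(\lambda))\,y^{1/2-d},\qquad c_d=\prod_{l=0}^{d-1}(\tfrac12-l)\neq0. \label{der}
\end{equation}
On the level set we have $d\big(\psi_i-\sum_r\phi_i^r\tilde a_r\big)=\sum_r\phi_i^r\,d\widetilde H_r$. So at regular points the zeros of $y_0$ are simple.

In particular, a Liouville torus is a product of closed curves of two types. For a \emph{rotation}, $Q_i$ is a circle and $y_0>0$. For a \emph{libration}, $y_0>0$ between two simple zeros $x_-$ and $x_+$. Let $I_i(t)=\oint\mu\,dx$ be the action along the $i$th curve.

\begin{lemma}\label{L4}
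Let $F$ be a form of degree $m\geq1$.

(i) If $F(\varphi)\equiv0$, then $F(\partial_t)I_i\equiv0$.

(ii) Let $s\ge3$ and let $C_U$ not be a conic. If $F(\partial_t)I_i\equiv0$ near $t=0$ for one index $i$, then $F(\varphi)\equiv0$.
\end{lemma}

\begin{proof}
For a rotation we can differentiate under the integral sign, and (i) follows from (\ref{der}). For (ii) take $R=F^2$. Then $R(\partial_t)I_i=0$, and the integrand (\ref{der}) has constant sign. So $F(\varphi)$ vanishes on the range of $\lambda$, which contains an interval. By analyticity it vanishes identically.

For a libration, let $\zeta$ be a cut-off function equal to $1$ near $[x_-,x_+]$, whose support contains no other zeros of $y_0$. For small $t$ we have $I_i=2\int\zeta\,y_+^{1/2}dx$. Let $y_+^{1/2-d}$ denote the pull-back by $y(\cdot,t)$ of the homogeneous distribution $z_+^{1/2-d}$. It depends smoothly on $t$, because the zeros of $y$ are simple. Moreover,
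\[
\frac{d}{dz}z_+^{1/2-d}=(\tfrac12-d)z_+^{-1/2-d},\qquad z^dz_+^{1/2-d}=z_+^{1/2},
\]
see \cite[Sections 3.2 and 6.1]{Ho}. By the chain rule,
\begin{equation}
R(\partial_t)I_i=2c_d\,\big\langle y_+^{1/2-d},\ \zeta\,g^d\,R(\varphi(\lambda))\big\rangle. \label{dist}
\end{equation}
This proves (i). If $R(\varphi)$ vanishes to order at least $d$ at both points $\lambda(x_\pm)$, then $R(\varphi(\lambda))$ is $y_0^d$ times a smooth function. In that case (\ref{dist}) at $t=0$ is the convergent integral
\begin{equation}
2c_d\int_{x_-}^{x_+}g^d\,R(\varphi(\lambda))\,y_0^{1/2-d}\,dx. \label{conv}
\end{equation}

We now construct such an $R$. Let $U^e$ be the space of functions $\Theta(\varphi)$, where $\Theta$ is a form of degree $e$. Then $\dim U^e$ is the Hilbert function of $C_U$. By assumption, $C_U$ is a curve of degree at least $3$ or has dimension at least $2$. So $\dim U^e>2e+2$ for large $e$ \cite[Section I.7]{Ha}. Hence there is a form $\Theta$ of degree $e$ such that $\Theta(\varphi)\not\equiv0$ and $\Theta(\varphi)$ vanishes to order at least $e+1$ at both points $\lambda(x_\pm)$. Put
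\[
R=(F\Theta^m)^2,\qquad d=\deg R=2m(e+1).
\]
Then $R(\varphi)$ vanishes to order at least $d$ at these points. Also $R(\partial_t)I_i=0$, since $F$ divides $R$. Thus the integral (\ref{conv}) is zero, while its integrand is nonnegative. So $F(\varphi)\Theta(\varphi)$ vanishes on an interval, and $F(\varphi)\equiv0$ by analyticity.
\end{proof}

The exception in (ii) is genuine. The action $\oint\sqrt{a_1+a_2\xi+a_3\xi^2}\,d\xi$ of a harmonic oscillator is linear in $a_1$, although the corresponding function $\varphi_1=1$ is not zero.

\begin{lemma}\label{L5}
Let $s\geq2$, and let $\pi_1,\dots,\pi_s$ be linearly independent real polynomials of degree less than $n$. If $F(\pi)\equiv0$ implies $F(\varphi)\equiv0$ for all forms $F$, then $s\le\sigma(\Phi)$.
\end{lemma}

\begin{proof}
The homogeneous prime ideal of relations among the $\pi_j$ is contained in that of the $\varphi_j$. The first quotient ring has dimension $2$. The second has dimension at least $2$, because $\varphi_2/\varphi_1$ is not constant. Hence the ideals coincide, and $\pi_j/\pi_1\mapsto\varphi_j/\varphi_1$ defines an isomorphism of the fields generated by these ratios.

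By L\"uroth's theorem the first field is $\mathbb R(z)$ for some rational function $z(\eta)$. Write $\pi_j/\pi_1=\hat\pi_j(z)/\hat\pi_1(z)$, where the polynomials $\hat\pi_j$ have no common factor. Degrees of maps multiply under composition, so $\deg z\cdot\max_j\deg\hat\pi_j\le n-1$. Let $v$ be the image of $z$ under the isomorphism, and let $u=\varphi_1/\hat\pi_1(v)$. Then $\varphi_j=u\,\hat\pi_j(v)$, and $U\subset\operatorname{span}\{u,\dots,uv^{n-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $a(t)$ and $\tilde a(t)$ from (\ref{slice}), and the corresponding $\pi_j$ and $\varphi_j$. We must show that $s=n-k\le\sigma(\Phi)$, and we may assume $s\ge3$.

(a) The zeros of $y_0$ are simple, so we can move $Z$ slightly along its level set to make all $\mu_i\neq0$. Then $\partial\widetilde H/\partial\mu$ is invertible, and by (\ref{slice}) so is $\partial H/\partial\mu$. Let $\mu(x,a)$ solve $H=a$. By (\ref{slice}) and (\ref{y}), $\mu_i(x,a(t))=\pm y^{1/2}$. If $F(\pi)\equiv0$, then $F(\partial_t)y^{1/2}=0$ by Lemma \ref{L3} and (\ref{ann}). By (\ref{der}), $F(\varphi)$ vanishes on an interval, hence identically. Now Lemma \ref{L5} applies.

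(b) Suppose first that $C_U$ is a conic, so that $s=3\le n$. This conic is real and has real points, so it is parametrized by three independent real polynomials of degree at most $2$. Lemma \ref{L5}, applied to them, gives the claim.

Suppose that $C_U$ is not a conic. The map $\Psi$ is a local symplectomorphism. Pulling back the form $\omega_1$ of Lemma \ref{L1}, we see that $H$ satisfies (\ref{chain}) near $Z$ with $S=\{1\}$. By (\ref{slice}), $Z$ is a Liouville torus of $H$, and the nearby tori $\widetilde H=\tilde a(t)$ and $H=a(t)$ coincide. Therefore $I_1(t)=I(a(t))$, where $I$ is an action from Lemma \ref{L2} with $\theta=\sum\mu_i\,dx^i$. If $F(\pi)\equiv0$, then $F(\partial_t)I_1\equiv0$ by (\ref{ann}), and $F(\varphi)\equiv0$ by Lemma \ref{L4}. Again Lemma \ref{L5} applies.

The last statement of the theorem follows from Corollary \ref{C1}.
\end{proof}

Only one row of the St\"ackel matrix was needed. So the bound $k\geq n-\sigma(\Phi)$ holds for any system (\ref{sep}) having at least one row of the form $\phi^r(\lambda^i)$.

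\section{Monomial separation curves}

For the systems (\ref{mono}) the number $\sigma$ can be read off from the exponents. We pass from products of functions to sums of their degrees, a device known from the additive theory of function fields \cite{BCZ}.

\begin{theorem}\label{T3}
For a monomial class, $n-\sigma(\Phi_M)$ equals the number $k(M)$ from (\ref{kM}). If all $\lambda^i>0$, this least number of parameters is attained by (\ref{det}) on the whole of $Q$.
\end{theorem}

\begin{proof}
The choice $u=\xi^b$, $v=\xi^d$ gives $n-\sigma\le k(M)$. Positive $\lambda^i$ are pairwise distinct, because $\det(\phi_i^r)\ne0$. So for this choice $Q_0=Q$.

Conversely, let $U=\Phi_M\cap\operatorname{span}\{u,\dots,uv^{n-1}\}$ have dimension $s\ge2$. The degrees of the nonzero polynomials in $U$ form a set $A\subset M$ with $|A|=s$. The space $U^e$ contains a polynomial of each degree from $eA=A+\dots+A$ ($e$ terms). It is also contained in the span of $u^ev^l$, $0\le l\le e(n-1)$. Thus
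\[
|eA|\le e(n-1)+1.
\]
Write $A=b+dA'$ with $\min A'=0$ and $\gcd A'=1$, and let $\delta=\max A'$. Each residue modulo $\delta$ is represented by a sum of $\delta-1$ elements of $A'$. Adding $e-\delta+1$ further terms, each equal to $0$ or $\delta$, we get
\[
|eA|\ge\delta(e-\delta+2).
\]
For large $e$ the two inequalities force $\delta\le n-1$. So $A$ lies in an $n$-term progression, and $s\le n-k(M)$.
\end{proof}

\begin{corollary}
Each of the values $0,1,\dots,n-2$ occurs as $k(M)$, so the bound of Corollary \ref{C1}(i) is sharp. Among the sets $M\subset\{0,\dots,\Lambda\}$, the proportion of those with $k(M)=n-2$ tends to $1$ as $\Lambda\to\infty$.
\end{corollary}

\begin{proof}
For $2\le s\le n$ start from $\{0,\dots,s-1\}$. Then, $n-s$ times, adjoin $n$ times the current maximum. Three terms $m<m'<m''$ of an $n$-term progression satisfy $(m''-m)/(m'-m)\le n-1$. If $m''$ is an adjoined exponent, this ratio is at least $m''/m'\ge n$. Hence $k(M)=n-s$.

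Further, $k(M)<n-2$ requires some triple of exponents to satisfy one of finitely many nontrivial linear equations. This happens for a proportion $O(1/\Lambda)$ of the sets.
\end{proof}

The same tools decide when two classes are really different.

\begin{theorem}\label{T4}
Let two systems belong to the classes $\Phi_M$ and $\Phi_{M'}$. Suppose that a symplectomorphism between neighbourhoods of their Liouville tori carries the Hamiltonians of one into affine combinations of those of the other. Then $M'=cM+b$ with rational $c\neq0$ and $b$. Conversely, for $\xi>0$, such sets $M$ and $M'$ describe the same systems.
\end{theorem}

\begin{proof}
For the converse, divide the separation conditions of $M'$ by $\xi^b$ and take $\xi^c$ as a new variable.

The direct statement is trivial for $n=2$, so let $n\ge3$. Label the tori of both systems by the same $t\in\mathbb R^n$. Let $\varphi,\varphi'$ be the resulting bases of $\Phi_M,\Phi_{M'}$, and let $C,C'$ be their curves. If both are conics, then $M$ and $M'$ are three-term progressions by Lemma \ref{L5} and Theorem \ref{T3}. So we may assume that $C$ is not a conic.

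Up to a constant, $I_1$ is an integer combination of the actions $I_i'$ of the second system. By both parts of Lemma \ref{L4}, $F(\varphi')\equiv0$ implies $F(\varphi)\equiv0$. As $C$ and $C'$ are irreducible curves, $C=C'$.

Normalize $M$ and $M'$ to have minimum $0$ and greatest common divisor $1$. Both monomial parametrizations of $C$ are then birational. So $\max M=\deg C=\max M'$, and the parametrizations differ by a M\"obius map. The set $M$ consists of the vanishing orders of hyperplane sections at $\xi=0$. Hence it is the set of vanishing orders of the second parametrization at some point. That set is $M'$ at $0$, and $\max M'-M'$ at $\infty$. Elsewhere it is $\{0,\dots,n-1\}$, since the Wronskian of distinct monomials is a nonzero monomial. In the last case $\max M'=\max M=n-1$, so $M'=M$.
\end{proof}

The bi-Hamiltonian lift of \cite{B05,B09} uses one chain, and one Casimir function, for each block of consecutive exponents. The number of chains can be optimized as well.

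\begin{theorem}\label{T5}
Consider a system of class $\Phi_M$ near any of its Liouville tori. The least number of chains in (\ref{chain}), over all closed forms $\omega_1$ and all affine changes of the Hamiltonians, is
\[
\kappa(M)=n-\max_{d\ge1}|M\cap(M+d)|.
\]
\end{theorem}

\begin{proof}
The set $M$ splits into $n-|M\cap(M+d)|$ maximal progressions with step $d$. List each of them in decreasing order and apply Lemma \ref{L1} with $v_i=(\lambda^i)^d$. This gives a representation with $\kappa(M)$ chains.

If $n=2$, or if the curve of $\Phi_M$ is a conic, then $\kappa(M)=1$ and we are done. Otherwise consider a representation with $\kappa<n$ chains. Let $\varphi_r$ be the basis of $\Phi_M$ which multiplies its Hamiltonians in the separation conditions. Lemmas \ref{L2} and \ref{L4} give
\[
\varphi_i\varphi_{j-1}=\varphi_j\varphi_{i-1},\qquad i,j\notin S.
\]
So the nonconstant rational function $v=\varphi_{j-1}/\varphi_j$ does not depend on $j\notin S$. For $W=\operatorname{span}\{\varphi_j:j\notin S\}$ we obtain $W+vW\subset\Phi_M$.

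Subtracting $v(\infty)$ if it is finite, we may assume that $v$ behaves at infinity like a nonzero multiple of $\xi^d$ with $d\ne0$. The $n-\kappa$ degrees occurring in $W$ belong to $M$, and they remain in $M$ after adding $d$. Thus $n-\kappa\le|M\cap(M+|d|)|$.
\end{proof}

\section{Examples}

Let $n=2$. The deformed H\'enon--Heiles system of \cite{B03} has $M=\{0,2\}$, so $k(M)=0$. Away from the singularities of its metric, it is itself a Benenti system, whose tensor is the square of the original one.

Now let $n=4$. In the table we compare the number of steps in \cite{B03} and the number of blocks in \cite{B09} with the optimal values.
\[
\begin{array}{c|cc|cc}
M&\text{steps}&k(M)&\text{blocks}&\kappa(M)\\ \hline
\{0,5,10,15\}&12&0&4&1\\
\{0,2,4,7\}&4&1&4&2\\
\{0,1,4,6\}&3&1&3&3\\
\{0,1,4,5\}&2&2&2&2
\end{array}
\]
Take $M=\{0,1,4,6\}$ and the Benenti system
\[
H_1\xi^6+H_2\xi^4+H_3\xi^2+H_4=\tfrac12f(\xi)\mu^2+\gamma(\xi).
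\]
Its tensor is $L_0^2$, where $L_0$ has eigenvalues $\lambda^i$. Let $\rho_r$ here denote the coefficients of $\det(\xi\mathbf 1-L_0)$, and put $\beta=\rho_2-\rho_3/\rho_1$. Then
\[
\det(\xi\mathbf 1-L_0)\,(\xi^2-\rho_1\xi+\beta)=B_1\xi^6+B_2\xi^4+B_3\xi^2+B_4+B_0\xi,
\]
where
\[
B_1=1,\quad B_2=\rho_2-\rho_1^2+\beta,\quad B_3=\rho_4-\rho_1\rho_3+\beta\rho_2,\quad B_4=\beta\rho_4,\quad B_0=\beta\rho_3-\rho_1\rho_4.
\]
The potential is $V_r=-B_r/B_0$, and the deformation is
\[
\widetilde H_3=-\frac{B_0}{B_3}H_3,\qquad \widetilde H_r=H_r-\frac{B_r}{B_3}H_3,\quad r=1,2,4.
\]
Its separation curve is $\widetilde H_1\xi^6+\widetilde H_2\xi^4+\widetilde H_3\xi+\widetilde H_4=\frac12f\mu^2+\gamma$.

Finally, let $g_0$ be the round metric on $S^n\subset\mathbb R^{n+1}$, and let $E=\operatorname{diag}(e_0,\dots,e_n)$ with $0<e_0<\dots<e_n$. Restricted to the tangent spaces, the quadratic form of $E$ defines a special conformal Killing tensor. Its eigenvalues $\lambda^i\in[e_{i-1},e_i]$ are the sphero-conical coordinates, and $f(\xi)=-4\prod_j(\xi-e_j)$. For $M=\{0,1,\dots,n-2,n\}$ and $\gamma=0$, the curve (\ref{mono}) gives the geodesic flow of the real analytic Riemannian metric
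\[
\tilde g=(\lambda^1+\dots+\lambda^n)\,g_0=(\operatorname{Tr}E-q^TEq)\,g_0,\qquad q\in S^n.
\]
In the variables $x^i$ defined by $\lambda^i=e_{i-1}\cos^2x^i+e_i\sin^2x^i$, the separation conditions take the form (\ref{sep}) wherever the $\lambda^i$ are distinct.

Consider a regular level for which $a(\xi)=\sum a_r\xi^{m_r}$ vanishes at no $e_j$. Then $a/f$ changes sign at each $e_j$, so the $\lambda^i$ move in disjoint closed intervals. The Liouville tori of this level are therefore finitely covered by products of closed curves, and Theorem \ref{T2} applies on the covering. For $n\ge3$ we have $k(M)=1$. Hence no canonical transformation near such a torus turns this system into a Benenti system. For $n=3$ the obstruction is visible already in the second order. By Lemma \ref{L4} the six second derivatives of each action $I_i$ are linearly independent, whereas for a Benenti system $\partial_1\partial_3I=\partial_2^2I$.

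\end{document}
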